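# Commensurability of graph products by lifting maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Januszkiewicz–Świątkowski commensurability theorem for graph products, including its form for pairs of groups and for the actions on buildings. The proof uses only the defining relations.

**AMS Classification** 20F65; 20E06

**Keywords** Graph products, commensurability

---

The commutation relations which define a graph product take little notice of how each vertex group multiplies. A theorem of Januszkiewicz and Świątkowski makes this precise. Two groups are *commensurable* if they have isomorphic subgroups of finite index, and *strongly commensurable* if the two indices can be taken equal.

**Theorem 1** ([6, Theorem 1]). *Let $\Gamma$ be a finite graph with vertex set $V$. For each $v\in V$, let $G_v$ and $G_v^*$ be groups containing a common subgroup $H_v$ with the same finite index $n_v$. Then the graph products ${\bf G}=\Pi_\Gamma G_v$ and ${\bf G}^*=\Pi_\Gamma G_v^*$ have isomorphic subgroups of index $\prod_v n_v$, namely the preimages of $\prod_v H_v$ under the natural maps onto the direct products.*

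We prove this together with the more general theorem of [6] on pairs of groups (Theorem 3.1 below).

The idea is that an element $g\in{\bf G}$ has a coordinate in each vertex group, and that a point of the coset $gG_v$ is determined by its $v$-th coordinate. As a result, maps of sets $G_v\to G_v^*$ fixing $1$ lift in exactly one way to a map ${\bf G}\to{\bf G}^*$ which fixes $1$ and respects these cosets. Existence of the lift is a check of the relations. Uniqueness then does the rest: for suitable maps it shows that the lift is invertible, and that it is multiplicative on the subgroup in question.

The original proof uses complexes of groups and their coverings. A recent proof of a slightly weaker statement, by Huang, Wu and Ye [5], uses Bass–Serre theory. We need neither, nor the normal form theorem. For ordinary graph products the lifted map is that of Leary and Petrosyan [7], and our way of constructing it comes from orbit equivalence theory [3, 4]. Section 4 gives details on these sources.

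## 1 Graph products of pairs and their coordinates

**Pairs.** Fix a finite simple graph $\Gamma$ with vertex set $V$, and pairs of groups $A_v<G_v$ for $v\in V$. The *graph product* ${\bf G}=\Pi_\Gamma(G_v,A_v)$ is the quotient of the free product of the $G_v$ by the relations

$$st=ts\qquad (s\in G_v,\ t\in G_w,\ v\ne w),\quad\text{whenever $v,w$ are adjacent or $s\in A_v$.}\tag{1}$$

Ordinary graph products are those with all $A_v$ trivial.

A property of elements of $\bf G$ holds everywhere if it holds at $1$ and passes from $g$ to $gs$ for all $v\in V$ and $s\in G_v$. We call this *induction on $g$*.

**Coordinates.** Relations (1) hold in the direct product $Q=\prod_v G_v$, so there is a surjective homomorphism $\pi:{\bf G}\to Q$. We write $\pi(g)=(g_v)_{v\in V}$ and call $g_v$ the *coordinates* of $g$.

For a complete subgraph $S$ of $\Gamma$, possibly empty, put

$$G_S=\prod_{v\in S}G_v\times\prod_{v\notin S}A_v .$$

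By (1) the factors commute in $\bf G$, so multiplication is a homomorphism $G_S\to{\bf G}$. Its composition with $\pi$ is the inclusion into $Q$. We may therefore regard $G_S$ as a subgroup of $\bf G$, whose elements are determined by their coordinates. We write $A=G_\emptyset=\prod_v A_v$.

In [6], $\bf G$ is defined as the direct limit of the groups $G_S$. This is the same group: each relation (1) holds in some $G_S$, and these relations make the factors of every $G_S$ commute.

**The complex $D_{\bf G}$.** Let $P$ be the realization of the poset of complete subgraphs of $\Gamma$, and let $P_S$ be the subcomplex spanned by those containing $S$. The building $D_{\bf G}$ is the simplicial complex obtained from ${\bf G}\times P$ by identifying $(g,p)$ with $(g',p)$ whenever $p\in P_S$ and $g^{-1}g'\in G_S$ for some $S$. We denote the class of $(g,p)$ by $[g,p]$. The group $\bf G$ acts by $g'[g,p]=[g'g,p]$. We use nothing about $D_{\bf G}$ beyond this definition.

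## 2 Lifting maps of vertex groups

Let ${\bf G}^*=\Pi_\Gamma(G_v^*,A_v^*)$ be a second graph product along $\Gamma$. Call a map of sets $F:{\bf G}\to{\bf G}^*$ *admissible* if

$$F(gG_v)\subset F(g)G_v^*\qquad\text{for all } g\in{\bf G},\ v\in V.$$

Left translations are admissible, and so are compositions of admissible maps.

**Lemma 2.1** (Uniqueness). *Let $F_1,F_2:{\bf G}\to{\bf G}^*$ be admissible, with $F_1(1)=F_2(1)$. Suppose that $F_1(g)_vA_v^*=F_2(g)_vA_v^*$ for all $g$ and $v$. Then $F_1(g)A^*=F_2(g)A^*$ for all $g$. In particular, $F_1(g)=F_2(g)$ for every $g$ at which these two elements have the same coordinates.*

**Proof.** Put $d(g)=F_1(g)^{-1}F_2(g)$, so that $d(1)=1$. If $d(g)\in A^*$ and $s\in G_v$, then

$$d(gs)\in G_v^*\,d(g)\,G_v^*\subset G^*_{\{v\}}.$$

The $v$-th coordinate of $d(gs)$ lies in $A_v^*$ by hypothesis, so $d(gs)\in A^*$. Induction on $g$ gives the first claim. The second follows because an element of $A^*$ with trivial coordinates is trivial. ∎

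**Lemma 2.2** (Existence). *Let $f_v:G_v\to G_v^*$ be maps of sets with $f_v(1)=1$ and $f_v(xA_v)\subset f_v(x)A_v^*$ for all $x\in G_v$. Then there is a map $F:{\bf G}\to{\bf G}^*$ with $F(1)=1$ and*

$$F(gs)=F(g)\,f_v(g_v)^{-1}f_v(g_vs)\qquad(g\in{\bf G},\ s\in G_v).\tag{2}$$

*It is admissible, and $F(g)_v=f_v(g_v)$ for all $g$ and $v$.*

We call $F$ the *lift* of the family $(f_v)$.

**Proof.** For $x\in Q$ and $s\in G_v$ put $c(x,s)=f_v(x_v)^{-1}f_v(x_vs)\in G_v^*$. Since $c(x,1)=1$ and $c(x,s)c(xs,s')=c(x,ss')$ for $s,s'\in G_v$, the formula

$$(y,x)\cdot s=(y\,c(x,s),\,xs)$$

defines a right action of $G_v$ on the set ${\bf G}^*\times Q$.

Let $s\in G_v$ and $t\in G_w$ be as in (1). Multiplying $x$ by $s$ does not change $x_w$, and multiplying it by $t$ does not change $x_v$. Hence

$$((y,x)\cdot s)\cdot t=(y\,c(x,s)c(x,t),\,xst),\qquad ((y,x)\cdot t)\cdot s=(y\,c(x,t)c(x,s),\,xts).$$

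These are equal by the relations of ${\bf G}^*$, because either $v,w$ are adjacent, or $s\in A_v$ and then $c(x,s)\in A_v^*$. So the actions of the $G_v$ combine to an action of $\bf G$.

Define $F$ by $(1,1)\cdot g=(F(g),\pi(g))$. Then $F(1)=1$ and (2) holds. Admissibility is immediate from (2), and the formula for the coordinates follows from (2) by induction on $g$. ∎

## 3 Isomorphic subgroups and the proof of Theorem 1

**Subgroups.** Given arbitrary subgroups $H_v<G_v$ and $H_v^*<G_v^*$, put

$${\bf H}=\{g\in{\bf G}: g_v\in H_v\text{ for all }v\},$$

and define ${\bf H}^*<{\bf G}^*$ likewise. Since $\pi$ is onto, $[{\bf G}:{\bf H}]=\prod_v[G_v:H_v]$, and similarly for ${\bf H}^*$.

**Theorem 3.1** ([6, Theorem 4.1]). *Suppose that for each $v$ there are an isomorphism $\theta_v:H_v\to H_v^*$ and a $\theta_v$-equivariant bijection $\varphi_v:G_v/A_v\to G_v^*/A_v^*$. Then there are an isomorphism $\Theta:{\bf H}\to{\bf H}^*$ and a $\Theta$-equivariant simplicial isomorphism $D_{\bf G}\to D_{{\bf G}^*}$.*

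**Proof.** We may assume that $\varphi_v(A_v)=A_v^*$. Indeed, choose $u\in{\bf G}^*$ with $\varphi_v(A_v)=u_vA_v^*$ for all $v$, and replace $\varphi_v$, $\theta_v$, $H_v^*$ by $u_v^{-1}\varphi_v$, $u_v^{-1}\theta_vu_v$, $u_v^{-1}H_v^*u_v$. This replaces ${\bf H}^*$ by $u^{-1}{\bf H}^*u$, and translation by $u$ identifies the actions of these two groups on $D_{{\bf G}^*}$.

*The maps.* Choose representatives $r$ of the cosets $H_vr$ in $G_v$, with $1$ among them. For each of them pick $f_v(r)$ in the coset $\varphi_v(rA_v)$, with $f_v(1)=1$. Put $f_v(hr)=\theta_v(h)f_v(r)$ for $h\in H_v$. Then for all $x\in G_v$ and $h\in H_v$,

$$f_v(x)A_v^*=\varphi_v(xA_v),\qquad f_v(h)=\theta_v(h),\qquad f_v(hx)=f_v(h)f_v(x).\tag{3}$$

Define $f_v^*:G_v^*\to G_v$ in the same way from $\varphi_v^{-1}$ and $\theta_v^{-1}$. By the first identity in (3), Lemma 2.2 applies to both families. Let $F$ and $F^*$ be their lifts. By the second identity, $F({\bf H})\subset{\bf H}^*$ and $F^*({\bf H}^*)\subset{\bf H}$.

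*The groups.* Fix $h\in{\bf H}$. The maps $g\mapsto F(hg)$ and $g\mapsto F(h)F(g)$ are admissible and agree at $1$. By the third identity in (3), their values have the same coordinates. Lemma 2.1 gives

$$F(hg)=F(h)F(g)\qquad(h\in{\bf H},\ g\in{\bf G}).\tag{4}$$

Next compare $F^*F$ with the identity map of $\bf G$. By (3), the coordinate $F^*F(g)_v=f_v^*f_v(g_v)$ lies in $g_vA_v$, and it equals $g_v$ if $g\in{\bf H}$. Lemma 2.1 gives

$$F^*F(g)\in gA\quad(g\in{\bf G}),\qquad F^*F(h)=h\quad(h\in{\bf H}).\tag{5}$$

The corresponding statements hold for $FF^*$. Thus $\Theta=F|_{\bf H}$ is an isomorphism onto ${\bf H}^*$.

*The complexes.* By (2), for $s\in G_v$ the element $F(g)^{-1}F(gs)$ lies in $G_v^*$, and it lies in $A_v^*$ if $s\in A_v$. Hence $F(gG_S)\subset F(g)G_S^*$ for all $g$ and $S$. So $[g,p]\mapsto[F(g),p]$ is a well defined simplicial map $D_{\bf G}\to D_{{\bf G}^*}$, and it is $\Theta$-equivariant by (4). Since $[ga,p]=[g,p]$ for all $a\in A$ and $p\in P$, statement (5) and its counterpart for $FF^*$ show that $F^*$ induces the inverse map. ∎

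**Corollary 3.2** ([6, Corollary 4.2]). *If in addition all $H_v<G_v$ and $H_v^*<G_v^*$ have finite index, then $\bf G$ and ${\bf G}^*$ are commensurable.*

**Proof.** The isomorphic subgroups $\bf H$ and ${\bf H}^*$ have finite index. ∎

Theorem 1 is a special case of Theorem 3.1. The argument is shorter in this case, so we give it directly from the two lemmas.

**Proof of Theorem 1.** Choose representatives $r_1=1,\dots,r_{n_v}$ and $r_1^*=1,\dots,r_{n_v}^*$ of the right cosets of $H_v$ in $G_v$ and in $G_v^*$. Define a bijection $f_v:G_v\to G_v^*$ by $f_v(hr_i)=hr_i^*$ for $h\in H_v$. Let $F$ and $F^*$ be the lifts of $(f_v)$ and $(f_v^{-1})$.

The maps $F^*F$ and $FF^*$ are admissible, fix $1$ and preserve coordinates, so they are identity maps by Lemma 2.1. Thus $F$ is a bijection, and it carries $\bf H$ onto ${\bf H}^*$ because $f_v(H_v)=H_v$.

For $h\in{\bf H}$, the admissible maps $g\mapsto F(hg)$ and $g\mapsto F(h)F(g)$ agree at $1$, and both have coordinates $h_vf_v(g_v)$. They are equal by Lemma 2.1. So $F$ restricts to an isomorphism ${\bf H}\to{\bf H}^*$ between subgroups of index $\prod_v n_v$. ∎

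## 4 An example and comments

### Right-angled Artin and Coxeter groups

Formula (2) makes the isomorphism explicit. Let $G_v=\langle a_v\rangle$ be infinite cyclic, and let $G_v^*$ be the infinite dihedral group generated by involutions $p_v,q_v$. Identify $H_v=\langle a_v^2\rangle$ with $\langle p_vq_v\rangle$, and take

$$f_v(a_v^{2k})=(p_vq_v)^k,\qquad f_v(a_v^{2k+1})=(p_vq_v)^kp_v .$$

To compute $F$, read a word from left to right, keeping track of the exponent sum of each $a_v$. Replace a letter $a_v^{\pm1}$ by $p_v$ if it moves that sum between $2k$ and $2k+1$ for some $k$, and by $q_v$ otherwise. On elements whose exponent sums are all even, this rule is an isomorphism between subgroups of index $2^{|V|}$ in a right-angled Artin group and in a right-angled Coxeter group. The commensurability of such groups is due to Davis and Januszkiewicz [1].

### Earlier proofs

In [6], the building $D_{\bf G}$ is identified with the universal cover of a complex which depends only on $\Gamma$ and the sets $G_v/A_v$. This rests on the theory of developments of complexes of groups. Lemmas 2.1 and 2.2 replace that step. They are algebraic counterparts of the uniqueness and existence of lifts to a covering space.

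Huang, Wu and Ye [5, Section 2] treat ordinary graph products. They split the group as an amalgam at one vertex, compute the quotient of the Bass–Serre tree by a subgroup of finite index, and change the vertex groups one at a time. They obtain a common index at most $\prod_v n_v$, and they note that their argument does not recover the exact index or the description of the subgroup. The proof above handles all vertices at once and gives both, as well as the statements on pairs and buildings.

### Sources of the lifting construction

For trivial $A_v$, the map $F$ and formula (2) are due to Leary and Petrosyan [7, Section 4]. They use polyhedral products to show that $F$ is well defined, is functorial, and restricts to a homomorphism on $\ker\pi$. They also mention related unpublished work of Genevois.

The device in the proof of Lemma 2.2 is to let each vertex group act through a cocycle and then check the commutation relations. Horbez and Huang [4, Proposition 4.2] use it, following an argument of Gaboriau for free products [3], to show that graph products preserve orbit equivalence. Their proof then appeals to the normal form theorem. Escalier and Horbez [2] observe that strong commensurability amounts to having a countable orbit equivalence coupling.

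What we add is the use of Lemma 2.1 to obtain both invertibility and multiplicativity on all of $\bf H$, and the extension to pairs, where the maps $f_v$ need not be bijective. None of the cited results is used in our proofs.
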